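\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}
\newcommand{\la}{\lambda}
\newcommand{\At}{\widetilde A}
\newcommand{\Bt}{\widetilde B}
\newcommand{\hth}{\widehat\theta}
\newcommand{\Be}{\mathrm B}

\title{\bf Cubic birth and death processes:\\
the Nevanlinna matrices without generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For two families of cubic rates in the recurrence
\[(\la_n+\mu_n-z)\,F_n(z)=\mu_{n+1}\,F_{n+1}(z)+\la_{n-1}\,F_{n-1}(z),\]
Gilewicz, Leopold, Ruffing and Valent found the Nevanlinna matrices, together with their order, type and indicator. We give a short proof of these results. Two integrations by parts show that certain averages against beta distributions solve the recurrence. Their limits at infinity are evident, and their initial values are the matrix elements. The growth then follows from positivity on the negative axis and the Phragm\'en--Lindel\"of principle.
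\end{abstract}

\section{Introduction}

Few indeterminate moment problems with polynomial birth and death rates have an explicit Nevanlinna matrix. Quartic examples were solved in \cite{BV,Va1}. Cubic ones were solved in \cite{GLV} and, with a parameter $c>0$, in \cite{GLRV}. The later work of Romanov \cite{Ro}, Berg and Szwarc \cite{BS} and Bochkov \cite{Bo} determines the order and type for general polynomial rates, but does not give the matrices. Our aim is a simpler proof of the main results of \cite{GLRV}, namely its Propositions 8, 10, 12 and 14, for every $c>0$. With $s=3n+3c$, the two processes are
\begin{align*}
(P1):&\qquad \la_n=(s+1)^2(s+2), & \mu_{n+1}&=(s+2)(s+3)^2,\\
(P2):&\qquad \la_n=(s+1)(s+2)^2, & \mu_{n+1}&=(s+3)^2(s+4),
\end{align*}
where $n\ge0$ and $\mu_0=0$.

The proof in \cite{GLRV}, the only earlier one we know for these matrices, obtains two generating functions from inhomogeneous differential systems of order three. It sums the polynomials by means of double integrals, and assembles the matrices from the associated and dual processes using \cite{Va1}. The indicator then needs an asymptotic expansion and a discussion of three sectors. None of these steps is used here. We write down the solutions of the recurrence that are normalized at $n=\infty$, and evaluate them at $n=0$.

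The integrations by parts are adapted from those of Conrad for the formal Laplace transforms of Dixon's elliptic functions \cite[\S2.1]{CF}. That method goes back to Stieltjes and Rogers (see \cite[\S3]{Va2}). Our contribution is to apply it on a finite interval, with a real exponent, to the kernels occurring in the formulas of \cite{GLRV}, and to normalize the integrals so that their limits identify the Nevanlinna matrix.

Section 2 relates the matrix to the limits of solutions of the recurrence. Section 3 fixes the special functions, and Section 4 constructs the solutions. The two matrices are read off in Section 5, and their growth is found in Section 6.

\section{Recurrence relations versus Nevanlinna matrices}

Let us set
\[\pi_0=1,\qquad \pi_{n+1}=\frac{\la_n}{\mu_{n+1}}\,\pi_n,\qquad
d_n=\frac1{\la_n\pi_n}=\frac1{\mu_{n+1}\pi_{n+1}},\qquad L_n=\sum_{k<n}d_k .\]
The ratio $\la_n/\mu_{n+1}$ is $1-\frac4{3n}+O(n^{-2})$ for $P1$ and $1-\frac5{3n}+O(n^{-2})$ for $P2$. So one of $\pi_n$, $d_n$ is of order $n^{-4/3}$ and the other of order $n^{-5/3}$. In particular $\sum\pi_n$ and $L=\lim L_n$ are finite.

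For $F_n=\pi_ny_n$ the recurrence reads $\la_n(y_{n+1}-y_n)-\mu_n(y_n-y_{n-1})=-zy_n$, $n\ge1$. We use its first order form
\begin{equation}\label{S}
v_{n+1}=v_n+z\pi_ny_n,\qquad y_{n+1}=y_n-d_nv_{n+1},\qquad n\ge0 .
\end{equation}
Let $p_n$ and $q_n$ be the $y$-components of the solutions with $(y_0,v_0)=(1,0)$ and $(0,1)$ respectively. The orthonormal polynomials and those of the second kind are
\[P_n=(-1)^n\sqrt{\pi_n}\,p_n,\qquad Q_n=(-1)^n\sqrt{\pi_n}\,q_n .\]
Since $p_n(0)=1$ and $q_n(0)=-L_n$, the usual approximants of the Nevanlinna matrix are
\begin{align*}
A_n&=z\sum_{k<n}Q_k(0)Q_k=-z\sum_{k<n}L_k\pi_kq_k, &
C_n&=1+z\sum_{k<n}P_k(0)Q_k=1+z\sum_{k<n}\pi_kq_k,\\
B_n&=-1+z\sum_{k<n}Q_k(0)P_k=-1-z\sum_{k<n}L_k\pi_kp_k, &
D_n&=z\sum_{k<n}P_k(0)P_k=z\sum_{k<n}\pi_kp_k .
\end{align*}
We recall from \cite{Ak} that if $\sum(P_n(0)^2+Q_n(0)^2)<\infty$, then the moment problem is indeterminate and these polynomials converge to entire functions $A,B,C,D$. Here the sum is $\sum\pi_n(1+L_n^2)$, which is finite. As in \cite{Va1,GLRV}, where $L$ is written $-1/\alpha$, the matrix is given in the modified form
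\[\widetilde{\mathcal N}=\begin{pmatrix}\At&C\\ \Bt&D\end{pmatrix},\qquad
\At=A+LC,\qquad \Bt=B+LD .\]

The following is a rescaled version of the classical description of $\widetilde{\mathcal N}$ as a transfer matrix (compare \cite[p.~14]{Ak} and \cite[\S2]{BS}).

\begin{proposition}\label{transfer}
Let $z\ne0$, and let the numbers $\xi_n,\eta_n$ satisfy
\begin{equation}\label{rates}
\xi_n\eta_n=-\frac z{\la_n},\qquad \eta_n\xi_{n+1}=-\frac z{\mu_{n+1}},\qquad n\ge0 .
\end{equation}
If two sequences with limits $X_\infty,Y_\infty$ obey
\begin{equation}\label{XY}
X_n-X_{n+1}=\xi_nY_n,\qquad Y_n-Y_{n+1}=\eta_nX_{n+1},\qquad n\ge0,
\end{equation}
then
\begin{equation}\label{read}
Y_0=C\,Y_\infty-\frac z{\xi_0}\,\At\,X_\infty,\qquad
X_0=\frac{\xi_0}z\,D\,Y_\infty-\Bt\,X_\infty .
\end{equation}
\end{proposition}

\begin{proof}
By the first equation in (\ref{S}), the two basic solutions are $(p_n,D_n)$ and $(q_n,C_n)$. As $B_{n+1}-B_n=-L_n(D_{n+1}-D_n)$, the increment of $B_n+L_nD_n$ is $d_nD_{n+1}=p_n-p_{n+1}$. Comparing the values at $n=0$ gives $p_n=-(B_n+L_nD_n)\to-\Bt$. In the same way $q_n=-(A_n+L_nC_n)\to-\At$. Hence every solution of (\ref{S}) satisfies
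\[\begin{pmatrix}y_\infty\\ v_\infty\end{pmatrix}=
\begin{pmatrix}-\Bt&-\At\\ D&C\end{pmatrix}\begin{pmatrix}y_0\\ v_0\end{pmatrix}.\]
Each step of (\ref{S}) has determinant $1$, so this matrix has determinant $1$, and
\[y_0=Cy_\infty+\At v_\infty,\qquad v_0=-Dy_\infty-\Bt v_\infty .\]
Now (\ref{rates}) gives $\xi_n=\xi_0\pi_n$ and $\eta_n=-zd_n/\xi_0$. Therefore $y_n=Y_n$, $v_n=-zX_n/\xi_0$ solves (\ref{S}), and (\ref{read}) follows.
\end{proof}

\section{Background material}

We need the three functions
\[e_l(t)=\sum_{n\ge0}\frac{(-z)^n\,t^{3n+l}}{(3n+l)!},\qquad l=0,1,2,\]
which are entire in $z$. In the notation of \cite{GLRV}, $e_l(t)=\sigma_l(\zeta t)/\zeta^l$ with $\zeta^3=z$. Primes denoting $t$-derivatives, we have
\begin{equation}\label{e}
e_2'=e_1,\qquad e_1'=e_0,\qquad e_0'=-ze_2,\qquad e_0(0)=1,\qquad e_1(0)=e_2(0)=0 .
\end{equation}
Next, let
\[t=\hth(u)=\int_u^1\frac{dx}{(1-x^3)^{2/3}},\qquad
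\theta_0=\hth(0)=\frac{\Gamma^3(1/3)}{2\pi\sqrt3},\qquad w=(1-u^3)^{1/3}.\]
We regard $u$ and $w$ as functions of $t\in[0,\theta_0]$; they are Dixon's $\mathrm{cm}\,t$ and $\mathrm{sm}\,t$. All we use about them is
\begin{equation}\label{uw}
u'=-w^2,\qquad w'=u^2,\qquad u^3+w^3=1,\qquad w(0)=u(\theta_0)=0 .
\end{equation}
For $s>0$ the substitution $x=u^3$ gives the Euler beta integrals
\[m_0(s)=\int_0^{\theta_0}u^{s-1}\,dt=\tfrac13\,\Be\big(\tfrac s3,\tfrac13\big),\qquad
m_1(s)=\int_0^{\theta_0}u^{s-1}w\,dt=\tfrac13\,\Be\big(\tfrac s3,\tfrac23\big),\]
so that
\begin{equation}\label{m}
s\,m_0(s)=(s+1)\,m_0(s+3),\qquad s\,m_1(s)=(s+2)\,m_1(s+3).
\end{equation}
Finally we put
\[a(s)=\frac{m_1(s+1)}{s\,m_0(s)},\qquad b(s)=\frac{m_0(s+2)}{s(s+1)\,m_1(s)} .\]
By (\ref{m}), the cubic rates appear in the products
\begin{equation}\label{ab}
a(s)\,b(s+1)=\frac1{(s+1)^2(s+2)},\qquad b(s)\,a(s+2)=\frac1{(s+1)(s+2)^2}.
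\end{equation}

\section{Integral solutions of the recurrence}

For $l=1,2$ and $s>0$ consider the averages
\begin{equation}\label{IJ}
I_l(s)=\frac1{m_0(s)}\int_0^{\theta_0}u^{s-1}\,e_l'\,dt,\qquad
J_l(s)=\frac1{m_1(s)}\int_0^{\theta_0}u^{s-1}w\,e_l''\,dt .
\end{equation}

\begin{proposition}\label{key}
For $l=1,2$ and $s>0$ we have
\begin{equation}\label{rec}
I_l(s)-I_l(s+3)=a(s)\,J_l(s+1),\qquad J_l(s)-J_l(s+3)=-z\,b(s)\,I_l(s+2).
\end{equation}
As $s\to\infty$, $(I_1,J_1)\to(1,0)$ and $(I_2,J_2)\to(0,1)$.
\end{proposition}

\begin{proof}
Let $f=e_l$, so that $f'''=-zf$ and $f(0)=0$. By (\ref{uw}),
\begin{align*}
\big[u^sw\,f'\big]'&=\big((s+1)u^{s+2}-su^{s-1}\big)f'+u^sw\,f'',\\
\Big[u^sw^2f''-\frac z{s+1}\,u^{s+1}f\Big]'&=\big((s+2)u^{s+2}-su^{s-1}\big)w\,f''-\frac z{s+1}\,u^{s+1}f' .
\end{align*}
Both square brackets vanish at $t=0$, where $w=f=0$, and at $t=\theta_0$, where $u=0$. Integrate over $[0,\theta_0]$ and divide by $s\,m_0(s)$ and $s\,m_1(s)$ respectively. In view of (\ref{m}), the result is (\ref{rec}).

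The integrals (\ref{IJ}) are the means of the continuous functions $f'$ and $f''$ under two probability measures. By (\ref{m}), the means of $1-u^3$ under these measures are $1/(s+1)$ and $2/(s+2)$. Since $1-u^3$ is increasing in $t$ and vanishes only at $t=0$, both measures concentrate at $t=0$ as $s\to\infty$. Thus $(I_l,J_l)\to(f'(0),f''(0))$, whose value is given by (\ref{e}).
\end{proof}

\section{The Nevanlinna matrices}

Write $E_l(u)=e_l(\hth(u))=\sigma_l(\zeta\hth(u))/\zeta^l$. To return to the variable $u$ in (\ref{IJ}) we use
\begin{equation}\label{back}
dt=-\frac{du}{(1-u^3)^{2/3}},\qquad (e_1',e_1'')=(e_0,-ze_2),\qquad (e_2',e_2'')=(e_1,e_0).
\end{equation}
Both sides of each formula below are entire in $z$, so we may assume $z\ne0$. In the proofs $s=3n+3c$.

\subsection{The matrix of P1}

\begin{proposition}\label{N1}
For every $c>0$ the modified Nevanlinna matrix of $P1$ has the elements
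\begin{align*}
\At&=\frac3{\Be(c+1,1/3)}\,\frac1{3c+1}\int_0^1u^{3c}(1-u^3)^{-1/3}E_2(u)\,du,\\
\Bt&=-\frac3{\Be(c+1,1/3)}\,\frac{3c}{3c+1}\int_0^1u^{3c-1}(1-u^3)^{-2/3}E_0(u)\,du,\\
C&=\frac3{\Be(c+1/3,2/3)}\int_0^1u^{3c}(1-u^3)^{-1/3}E_0(u)\,du,\\
D&=\frac3{\Be(c+1/3,2/3)}\,3cz\int_0^1u^{3c-1}(1-u^3)^{-2/3}E_1(u)\,du .
\end{align*}
\end{proposition}

\begin{proof}
Take
\[X_n=I_l(s),\qquad Y_n=J_l(s+1),\qquad \xi_n=a(s),\qquad \eta_n=-z\,b(s+1).\]
Then (\ref{rec}) gives (\ref{XY}), and (\ref{ab}) gives (\ref{rates}). The limit $(X_\infty,Y_\infty)$ is $(1,0)$ for $l=1$ and $(0,1)$ for $l=2$. So (\ref{read}) says that
\[\At=-\frac{a(3c)}z\,J_1(3c+1),\qquad \Bt=-I_1(3c),\qquad
C=J_2(3c+1),\qquad D=\frac{z\,I_2(3c)}{a(3c)} .\]
These are the stated formulas, by (\ref{back}) and the values $3c\,m_0(3c)=\frac13(3c+1)\Be(c+1,1/3)$ and $m_1(3c+1)=\frac13\Be(c+1/3,2/3)$.
\end{proof}

\subsection{The matrix of P2}

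\begin{proposition}\label{N2}
For every $c>0$ the modified Nevanlinna matrix of $P2$ has the elements
\begin{align*}
\At&=\frac3{\Be(c+1,2/3)}\,\frac1{3c+2}\int_0^1u^{3c}\,E_2(u)\,du,\\
\Bt&=-\frac3{\Be(c+1,2/3)}\,\frac{3c}{3c+2}\int_0^1u^{3c-1}(1-u^3)^{-1/3}E_0(u)\,du,\\
C&=\frac3{\Be(c+2/3,1/3)}\,(3c+1)\int_0^1u^{3c}\,E_1(u)\,du,\\
D&=\frac3{\Be(c+2/3,1/3)}\,3c(3c+1)z\int_0^1u^{3c-1}(1-u^3)^{-1/3}E_2(u)\,du .
\end{align*}
\end{proposition}

\begin{proof}
We exchange the roles of $I$ and $J$, and take
\[X_n=J_l(s),\qquad Y_n=I_l(s+2),\qquad \xi_n=-z\,b(s),\qquad \eta_n=a(s+2).\]
Again (\ref{rec}) and (\ref{ab}) give (\ref{XY}) and (\ref{rates}). The limit $(X_\infty,Y_\infty)$ is now $(1,0)$ for $l=2$ and $(0,1)$ for $l=1$, so
\[\At=b(3c)\,I_2(3c+2),\qquad \Bt=-J_2(3c),\qquad
C=I_1(3c+2),\qquad D=-\frac{J_1(3c)}{b(3c)} .\]
In $\At$ and $C$ we integrate by parts:
\[\int_0^{\theta_0}u^{3c+1}e_l'\,dt=(3c+1)\int_0^1u^{3c}E_l(u)\,du,\qquad l=1,2 .\]
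It remains to insert (\ref{back}) and the values $3c\,m_1(3c)=\frac13(3c+2)\Be(c+1,2/3)$ and $m_0(3c+2)=\frac13\Be(c+2/3,1/3)$.
\end{proof}

\section{Growth of the matrix elements}

The Phragm\'en--Lindel\"of indicator of an entire function $N$ of order $1/3$ is
\[h(\phi)=\limsup_{r\to\infty}r^{-1/3}\ln|N(re^{i\phi})| .\]
We use the Phragm\'en--Lindel\"of principle in the following form \cite[\S5.61]{Ti}: an entire function of exponential type which is bounded on the two sides of a sector of opening less than $\pi$ is bounded in that sector. The last step below is the classical argument for the trigonometric convexity of an indicator.

\begin{proposition}\label{growth}
Each of the eight functions in Propositions \ref{N1} and \ref{N2} has order $1/3$, type $\theta_0$ and indicator
\[h(\phi)=\theta_0\cos\Big(\frac{\phi-\pi}3\Big),\qquad \phi\in[0,2\pi].\]
\end{proposition}

\begin{proof}
Up to a nonzero constant and possibly a factor $z$, neither of which affects the claim, each function has the form
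\[N(z)=\int_0^1g(u)\,e_l(\hth(u))\,du,\]
with $g$ positive and integrable on $]0,1[$. Expanding the exponentials shows that
\begin{equation}\label{exp}
e_l(t)=\frac13\sum_{\omega^3=-z}\omega^{-l}e^{\omega t},\qquad z\neq0 .
\end{equation}
Let $z=re^{i\phi}$ with $\phi\in[0,2\pi]$, and put $\psi=(\phi-\pi)/3$. Since $|\psi|\le\pi/3$, the largest real part of the three roots $\omega$ is $r^{1/3}\cos\psi>0$. Hence
\begin{equation}\label{up}
|N(re^{i\phi})|\le\exp\big(\theta_0\,r^{1/3}\cos\psi\big)\int_0^1g(u)\,du,\qquad r\ge1 .
\end{equation}

For $z=-r$ the series of $e_l(t)$ has positive coefficients, so $e_l$ is nonnegative and increasing for $t\ge0$. For $0<\varepsilon<1$ it follows that $N(-r)\ge e_l(\hth(\varepsilon))\int_0^\varepsilon g$. By (\ref{exp}), $r^{-1/3}\ln e_l(\hth(\varepsilon))\to\hth(\varepsilon)$ as $r\to\infty$. Letting $\varepsilon\to0$ and using (\ref{up}), we get
\begin{equation}\label{neg}
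\lim_{r\to\infty}r^{-1/3}\ln N(-r)=\theta_0 .
\end{equation}
Relations (\ref{up}) and (\ref{neg}) show that the order is $1/3$, that the type is $\theta_0$, and that $h(\phi)\le\theta_0\cos\psi$, with equality at $\phi=\pi$.

Suppose that the inequality is strict for some $\phi\ne\pi$. Choose $\kappa<\theta_0$ with $h(\phi)<\kappa\cos\psi$. The entire function $N(-\omega^3)e^{-\kappa\omega}$ of $\omega$ has exponential type and is bounded on the ray $\arg\omega=\psi$. Its Taylor coefficients are real, so it is also bounded on the ray $\arg\omega=-\psi$. The angle between these rays is at most $2\pi/3$, so the function is bounded for $\omega>0$. This contradicts (\ref{neg}).
\end{proof}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The four elements of any Nevanlinna matrix have the same order, type and indicator \cite{BP}. Proposition \ref{growth} therefore holds for the unmodified elements $A$ and $B$ too.

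\item It is asked at the end of \cite{GLRV} whether the leading coefficient in the asymptotics of the N-extremal mass points depends on $c$. A routine application of (\ref{neg}) shows that it does not. The zeros of $D$ are real and support an N-extremal measure \cite{Ak}, and our formulas show that none is negative. Since the order is less than $1$, we have $D(z)=D'(0)\,z\prod(1-z/x_n)$ with $0<x_1<x_2<\cdots$. By the theorem of Valiron and Titchmarsh \cite{Ti2}, if $\ln\prod(1+r/x_n)\sim\tau r^\rho$ with $\tau>0$ and $0<\rho<1$, then $\#\{n:x_n\le r\}\sim\pi^{-1}\tau\sin(\pi\rho)\,r^\rho$. Hence, for both processes and every $c>0$,
\[x_n\sim\Big(\frac{2\pi n}{\sqrt3\,\theta_0}\Big)^3 .\]
The supports of two N-extremal measures interlace \cite{Ak}, so the same holds for all of them.
\end{enumerate}

\end{document}
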